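\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\I}{\mathbf I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{quest}{Question}

\title{Lipschitz transitivity and the worst parallelogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mazur rotations problem; Lipschitz transitivity; analytic norm; von Neumann--Jordan constant; Hilbert space}
\thanks{2020 {\it Mathematics Subject Classification}. 46B04, 46C15}

\begin{document}

\begin{abstract}
Cabello S\'anchez proved that Lipschitz-transitive norms are analytic. We give a short, elementary proof, which shows that they are in fact Euclidean.
\end{abstract}

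\maketitle

\section*{Introduction}

Two unit vectors $u,v$ of a Hilbert space are always related by a rotation whose distance to the identity is $\|v-u\|$. Mazur's rotations problem asks whether the mere existence of an isometry taking $u$ to $v$, for all $u$ and $v$, singles out the Hilbert spaces among separable Banach spaces; see the surveys \cite{BR,CFR}. Here we also keep the information on the distance, up to a constant factor $\Lambda$. The resulting property is called Lipschitz transitivity and goes back to Wojty\'nski \cite{W}.

The main theorem of Cabello S\'anchez's paper \cite{CS} is that every Lipschitz-transitive norm is analytic away from the origin \cite[Theorem 2.4]{CS}. His proof reduces the problem to separable spaces and constructs the differentials of the norm one by one, using theorems of Aronszajn and Mankiewicz on weak* differentiability at each step. It then estimates the growth of these differentials and the Taylor remainders. The same paper shows that the space is isomorphic to a Hilbert space if $\Lambda<3$ and, by an argument of Ivanov, that it is a Hilbert space if $\Lambda=1$.

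It turns out to be easier to prove more: \emph{the norm is Euclidean, whatever the value of $\Lambda$.} We look at a pair of vectors for which the parallelogram law fails as badly as possible and show that the plane they span is Euclidean. The tools are the Hahn--Banach theorem, the definition of an ultrapower, and the Jordan--von Neumann theorem \cite{JvN} that a norm satisfying the parallelogram law comes from an inner product. No result of \cite{CS} is used. As far as we know the stronger conclusion is new; even its isomorphic form is left open in \cite{CS}.

Section~\ref{sec:near} contains the definitions and a remark on isometries close to the identity. The theorem is proved in Section~\ref{sec:LT}. Section~\ref{sec:misc} collects complements and attributions, none of which is needed for the proof.

\subsection*{Notation and conventions}
Spaces are real and nonzero. The complex case follows by restricting scalars, which preserves both Lipschitz transitivity and the parallelogram law. We write $S_X$ for the unit sphere of $X$, $\Iso(X)$ for its group of surjective linear isometries, and $\I$ for the identity. Results of \cite{CS} are numbered as in the arXiv version.

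A \emph{support functional} at $z\in X$ is an $f\in X^*$ with $\|f\|=\|z\|$ and $\langle f,z\rangle=\|z\|^2$. One exists by the Hahn--Banach theorem, and we do not need it to be unique. Since $2\langle f,z+h\rangle\le\|z\|^2+\|z+h\|^2$, it satisfies
\begin{equation}\label{eq:support}
\|z+h\|^2\ge\|z\|^2+2\langle f,h\rangle\qquad(h\in X).
\end{equation}

\section{Isometries near the identity}\label{sec:near}

\begin{defi}
Let $\Lambda\ge1$. A Banach space $X$, or its norm, is \emph{$\Lambda$-Lipschitz-transitive} ($\Lambda$-LT) if to any $u,v\in S_X$ there corresponds some $T\in\Iso(X)$ with
$$
Tu=v\qquad\text{and}\qquad\|T-\I\|\le\Lambda\|v-u\|.
$$
We write LT when the constant is not specified.
\end{defi}

\begin{defi}
A functional $f\in X^*$ \emph{peaks} at $z\in X$ if $\langle f,Tz\rangle\le\langle f,z\rangle$ for every $T\in\Iso(X)$.
\end{defi}

Support functionals at $z$ obviously peak at $z$. Because isometries form a group, peaking improves itself to a two-sided estimate of second order.

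\begin{lemma}\label{lem:peak}
If $f$ peaks at $z$, then for every $T\in\Iso(X)$,
$$
|\langle f,Tz-z\rangle|\le\|f\|\,\|z\|\,\|T-\I\|^2.
$$
\end{lemma}

\begin{proof}
The numbers $\langle f,z-Tz\rangle$ and $\langle f,z-T^{-1}z\rangle$ are nonnegative, and their sum is $-\langle f,T^{-1}(T-\I)^2z\rangle$.
\end{proof}

\section{Lipschitz-transitive norms}\label{sec:LT}

Here is the result.

\begin{theorem}\label{th:main}
Every Lipschitz-transitive Banach space $X$ is a Hilbert space. In particular its norm is analytic on $X\setminus\{0\}$.
\end{theorem}

The second assertion follows from the first, since a Euclidean norm is the square root of a continuous quadratic form that is positive off the origin. For the first we need a way of recognizing Euclidean planes.

\begin{lemma}\label{lem:plane}
Let $b$ be a bilinear form, not necessarily symmetric, on a two-dimensional normed space $Y$. Suppose that $b(u,v-u)=o(\|v-u\|)$ as $\|v-u\|\to0$, uniformly for $u,v\in S_Y$. Then $b(u,u)$ is constant on $S_Y$.
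\end{lemma}

\begin{proof}
Identify $Y$ with $\R^2$. The alternating form $b(v,u)-b(u,v)$ equals $\kappa\det(u,v)$ for some $\kappa\in\R$, so
$$
b(v,v)-b(u,u)=\kappa\det(u,v)+b(u,v-u)-b(v,u-v).
$$
Parametrize $S_Y$ by the Lipschitz curve $\gamma(t)=r(t)(\cos t,\sin t)$, where $r(t)=1/\|(\cos t,\sin t)\|$. For $u=\gamma(t)$ and $v=\gamma(t+s)$ the right-hand side above is $\kappa\,r(t)\,r(t+s)\sin s+o(s)$. Thus the function $t\mapsto b(\gamma(t),\gamma(t))$ has derivative $\kappa\,r(t)^2$ everywhere. Being monotone and periodic, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose $X$ is $\Lambda$-LT. Let $C\in[1,2]$ be the least constant such that
\begin{equation}\label{eq:NJ}
\|x+y\|^2+\|x-y\|^2\le2C\big(\|x\|^2+\|y\|^2\big)\qquad(x,y\in X).
\end{equation}
It suffices to prove that $C=1$. Indeed, \eqref{eq:NJ} applied to $x+y$ and $x-y$ then gives the reverse inequality, and the parallelogram law holds.

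\smallskip
\noindent\emph{Step 1. We may assume that equality holds in \eqref{eq:NJ} for some $(x,y)\ne(0,0)$.}

Let $\mathscr U$ be a free ultrafilter on $\N$. The ultrapower $X_{\mathscr U}$ is the Banach space of bounded sequences in $X$, with $\|[x_n]\|=\lim_{\mathscr U}\|x_n\|$, modulo those for which this limit is zero. It inherits \eqref{eq:NJ}. Equality holds for $[x_n]$ and $[y_n]$ if we choose $\|x_n\|^2+\|y_n\|^2=1$ and $\|x_n+y_n\|^2+\|x_n-y_n\|^2\to2C$.

Moreover $X_{\mathscr U}$ is $\Lambda$-LT. Two of its unit vectors can be written as $u=[u_n]$ and $v=[v_n]$ with $u_n,v_n\in S_X$. Take $T_n\in\Iso(X)$ with $T_nu_n=v_n$ and $\|T_n-\I\|\le\Lambda\|v_n-u_n\|$. Then $T[z_n]=[T_nz_n]$ defines a surjective isometry with $Tu=v$ and $\|T-\I\|\le\Lambda\|v-u\|$. So we may replace $X$ by $X_{\mathscr U}$.

\smallskip
Fix such a pair $x,y$ and let $Y$ be its span. We shall show that $Y$ is Euclidean, which forces $C=1$. This is clear if $\dim Y=1$, so assume $\dim Y=2$. Choose support functionals $f$ at $x+y$ and $g$ at $x-y$, and define a linear map $L:Y\to X^*$ by
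$$
L(x+y)=f,\qquad L(x-y)=g.
$$

\smallskip
\noindent\emph{Step 2. The functional $Lz$ peaks at $z$ for $z=x+y$, $z=x-y$ and $z=x$.}

Only the last case needs an argument. Let $T\in\Iso(X)$ and put $h=Tx-x$. Replacing $x$ by $Tx$ does not change the right-hand side of \eqref{eq:NJ}. By the extremality of $(x,y)$ and then by \eqref{eq:support},
\begin{align*}
\|x+y\|^2+\|x-y\|^2&\ge\|Tx+y\|^2+\|Tx-y\|^2\\
&\ge\|x+y\|^2+\|x-y\|^2+2\langle f+g,h\rangle.
\end{align*}
Since $f+g=2Lx$, this says that $\langle Lx,Tx-x\rangle\le0$.

\smallskip
\noindent\emph{Step 3. From three points to the whole plane.}

For $T\in\Iso(X)$, the function $q_T(z)=\langle Lz,Tz-z\rangle$ is a quadratic form on $Y$. It is therefore determined by its values at the three points of Step~2:
$$
q_T(sx+ty)=(s^2-t^2)\,q_T(x)+\frac{t^2+st}{2}\,q_T(x+y)+\frac{t^2-st}{2}\,q_T(x-y).
$$
Lemma~\ref{lem:peak} applies to each of these values, and the coordinates $s,t$ are bounded on $S_Y$. Hence there is a constant $M$ such that
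\begin{equation}\label{eq:key}
|\langle Lu,Tu-u\rangle|\le M\|T-\I\|^2\qquad\text{for all }u\in S_Y,\ T\in\Iso(X).
\end{equation}
Given $u,v\in S_Y$, insert in \eqref{eq:key} an isometry with $Tu=v$ and $\|T-\I\|\le\Lambda\|v-u\|$. We obtain
$$
|\langle Lu,v-u\rangle|\le M\Lambda^2\|v-u\|^2.
$$
By Lemma~\ref{lem:plane}, applied to $b(u,v)=\langle Lu,v\rangle$, there is $c\in\R$ such that $\langle Lz,z\rangle=c\|z\|^2$ for all $z\in Y$. Taking $z=x+y$ gives $c=1$. Thus $\|\cdot\|^2$ is a quadratic form on $Y$, as required.
\end{proof}

The theorem also removes the restriction $\Lambda<3$ from \cite[Corollary 2.8]{CS} and settles the alternative in \cite[2.7]{CS}. For instance $\ell_4\oplus\ell_2$, the test case mentioned in \cite[Section 4]{CS}, has no LT renorming.

\section{Complements, a question, and some names}\label{sec:misc}

\subsection*{The radius of convergence}
The proof in \cite{CS} shows that the Taylor series of a $\Lambda$-LT norm at a unit vector $x$ converges uniformly to $\|x+h\|$ for $\|h\|\le r$, provided $r<1/(3\Lambda)$. We can now take $r=1$.

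Given $h$ with $\|h\|\le1$, choose a complex number $\zeta$ with $\operatorname{Re}\zeta=\langle x|h\rangle$ and $|\zeta|=\|h\|$, where $\langle\cdot|\cdot\rangle$ is the inner product. The coefficients $c_k=\binom{1/2}{k}$ satisfy $\sum_k|c_k|=2$, and
$$
\|x+h\|=|1+\zeta|=\Big|\sum_{k\ge0}c_k\zeta^k\Big|^2=\sum_{n\ge0}P_n(h),\qquad P_n(h)=\sum_{j+k=n}c_jc_k\,\zeta^j\bar\zeta^{\,k}.
$$
By symmetry, $P_n(h)$ is a real linear combination of the products
$$
(\zeta+\bar\zeta)^{n-2m}(\zeta\bar\zeta)^m=(2\langle x|h\rangle)^{n-2m}\|h\|^{2m}.
$$
So $P_n$ is a continuous $n$-homogeneous polynomial, and $\sum_n\sup_{\|h\|\le1}|P_n(h)|\le4$.

\subsection*{How much of the hypothesis is used}
Replace $\Lambda\|v-u\|$ in the definition of LT by $\omega(\|v-u\|)$, with $\omega$ nondecreasing. The proof of Theorem~\ref{th:main} works as long as $\omega(\delta)=o(\sqrt\delta)$. Indeed, the ultrapower satisfies the condition with $\omega(2\delta)$ in place of $\omega(\delta)$, and \eqref{eq:key} still yields the hypothesis of Lemma~\ref{lem:plane}. This covers every H\"older exponent greater than $1/2$.

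Asking only that $\omega(\delta)\to0$ as $\delta\to0$ gives the microtransitive spaces studied in \cite{CDKKLM}. Our argument does not reach them, and we leave \cite[Question 4]{CS} unanswered:

\begin{quest}
Must a microtransitive norm be Euclidean?
\end{quest}

\subsection*{Wojty\'nski}
For separable spaces, the first assertion of Theorem~\ref{th:main} was claimed in \cite{W}. According to \cite[Section 4]{CS}, which is our source for this history, that proof breaks down at its last step, and the proof of analyticity in \cite{CS} grew out of its correct part. So Wojty\'nski's statement was right.

\subsection*{Clarkson and Lumer}
The individual ingredients above have classical antecedents. The number $C$ is the von Neumann--Jordan constant, studied by Clarkson \cite{Cl}. Lemma~\ref{lem:peak} is a finite-difference form of a fact familiar from Lumer's theory of Hermitian operators \cite{L}: if a bounded operator $A$ generates a group of isometries, then $\langle f,Az\rangle=0$ for every support functional $f$ at $z$. Lemma~\ref{lem:plane} is a variant of the fact that the closed orbits of a linear differential equation in the plane are ellipses. That LT passes to ultrapowers is already noted in \cite{CS}.

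\subsection*{Ivanov and Schoenberg}
For $\Lambda=1$, \cite[Theorem 2.2]{CS} also treats contractions in place of isometries, where Lemma~\ref{lem:peak} is not available. For completeness we include a short proof of that result, by reduction to the inequality in Schoenberg's criterion \cite{Sch}. The closing bisection argument is the one used in Ivanov's proof in \cite{CS}.

\begin{prop}[Cabello S\'anchez, Ivanov]
Each of the following conditions characterizes Hilbert spaces among Banach spaces $X$:
\begin{itemize}
\item[(a)] $X$ is $1$-LT.
\item[(b)] Any $u,v\in S_X$ admit an automorphism $T$ with $\|T\|\le1$, $Tu=v$ and $\|T-\I\|=\|v-u\|$.
\item[(c)] Some $1$-Lipschitz map $K:S_X\to S_{X^*}$ satisfies $\langle K(u),u\rangle=1$ for all $u$.
\end{itemize}
\end{prop}

\begin{proof}
In a Hilbert space, plane rotations give (a) (use $\pm\I$ in dimension one) and the Riesz map gives (c). Clearly (a) implies (b).

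Under (b) or (c), any $u,v\in S_X$ have support functionals $f,g$ with $\|f-g\|\le\|u-v\|$; under (b), choose any $g$ and put $f=T^*g$. Hence
$$
2-\langle f,v\rangle-\langle g,u\rangle=\langle f-g,u-v\rangle\le\|u-v\|^2.
$$
Fix a plane $Y\subset X$. If $u,v$ are smooth points of $S_Y$, the restrictions of their support functionals to $Y$ are unique. Adding the same inequality for $u$ and $-v$ then gives
\begin{equation}\label{eq:rhombus}
4\le\|u+v\|^2+\|u-v\|^2.
\end{equation}
A convex curve has at most countably many corners, so \eqref{eq:rhombus} holds for all $u,v\in S_Y$.

Let $|\cdot|\ge\|\cdot\|$ be the Euclidean norm of the ellipse of largest area inscribed in $S_Y$. The set of contact points is closed and symmetric, and it contains two independent vectors. If it were not the whole ellipse, a complementary arc would have independent endpoints $u,v$. Comparing \eqref{eq:rhombus} with $|u+v|^2+|u-v|^2=4$ gives $\|u+v\|=|u+v|$. The midpoint of the arc would then be a contact point, a contradiction. Thus every plane in $X$ is Euclidean.
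\end{proof}

\end{document}
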